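# A short proof of the sharp numerical-range bound for 2×2 matrices in the ℓ¹ norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blazhko, Homza, Schwenninger, de Vries and Wojtylak proved that the numerical-range spectral constant of the 2×2 matrices with the induced ℓ¹ norm lies in $(1.1,13]$. Kania's results narrow this to $[3,4.55)$. We give a short elementary proof that the constant is exactly $3$. We also give a short proof that the spectral constant of an algebraic element of a Banach algebra is finite, with the explicit bound $(18^n-1)/17$ in degree $n$.

## 1. Introduction

Let $\mathcal A$ be a complex Banach algebra with a unit $I$ of norm one. A *state* is a linear functional $\phi$ with $\|\phi\|=\phi(I)=1$. The *algebraic numerical range* of $T\in\mathcal A$ is
$$V(T)=\{\phi(T):\phi\text{ is a state}\}.$$
Directly from the definition, $V(T)$ is convex, lies in the disc $|z|\le\|T\|$, and satisfies $V(T-\gamma I)=V(T)-\gamma$. Let $\Psi(T)$ be the least $C$ such that
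$$\|p(T)\|\le C\sup_{V(T)}|p|\qquad\text{for all polynomials }p,$$
with $\Psi(T)=\infty$ if there is none. Put $\Psi_{\mathcal A}=\sup_{T\in\mathcal A}\Psi(T)$.

We write $\mathcal M$ for the algebra of complex 2×2 matrices with the norm induced by the ℓ¹ norm on $\mathbb C^2$:
$$\|X\|=\max\{|x_{11}|+|x_{21}|,\ |x_{12}|+|x_{22}|\}.$$

### Known results

The main positive result of Blazhko, Homza, Schwenninger, de Vries and Wojtylak [1, Theorem 7.1] is
$$1.1<\Psi_{\mathcal M}\le 13.$$
Their proof first identifies $V(T)$ with the convex hull of the column Gershgorin discs. It then treats the two Jordan forms separately. The diagonalizable case is split according to the size of the norm, and the large-norm part has four subcases. They also prove that $\Psi(T)<\infty$ for every algebraic element of a Banach algebra [1, Theorem 4.1], and ask for a bound depending only on the degree.

Kania [2, Theorems A and B] proved that such a bound exists. In degree two he obtained
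$$\Psi(T)\le\sqrt{1+(2e-1)^2}<4.55$$
in every Banach algebra. That proof treats square-zero elements and involutions separately, using support functions, differential inequalities and a Pick matrix. He also found $P\in\mathcal M$ with $\Psi(P)=3$. Thus the best previous estimate was $3\le\Psi_{\mathcal M}<4.55$.

### New results

**Theorem 1.** *For every $T\in\mathcal M$ and every polynomial $p$,*
$$\|p(T)\|\le 3\sup_{V(T)}|p|.$$
*The constant is best possible, so $\Psi_{\mathcal M}=3$.*

The upper bound is new. Its proof uses one explicit family of states, the maximum principle and the characteristic polynomial. It needs no Jordan form, description of $V(T)$, support function or Pick matrix. The main simplification is to estimate the entries of $p(T)$ directly, so that the size of $\|T\|$ plays no part.

We also reprove the finiteness theorem of [1], in Kania's uniform form and with an explicit constant.

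**Theorem 2.** *If $T\in\mathcal A$ has a minimal polynomial of degree $n$, then*
$$\Psi(T)\le\frac{18^n-1}{17}.$$

The proof of uniformity in [2] combines a ratio-drop argument for elements of large norm with root clustering and Bézout projections for the remaining elements. Ours is a single recursion with no cases. For $n=2$ in a general Banach algebra, Kania's constant remains the better one.

The two proofs below are self-contained and independent of each other.

## 2. Proof of Theorem 1

By homogeneity, it suffices for the upper bound to assume $|p|\le1$ on $V(T)$ and prove $\|p(T)\|\le3$. Translating $T$ and the variable of $p$, we may assume that $T=(t_{ij})$ has trace zero. Its eigenvalues are then $\pm\lambda$, and $T^2=\lambda^2I$.

Both eigenvalues lie in $V(T)$. Indeed, if $x$ is a unit eigenvector and $\|\psi\|=\psi(x)=1$, then $X\mapsto\psi(Xx)$ is a state whose value at $T$ is the eigenvalue.

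**Step 1: a disc in $V(T)$.** For $|u|,|v|\le1$, the functional
$$\phi(X)=\tfrac12(x_{11}+ux_{21})+\tfrac12(x_{22}+vx_{12})$$
is a state, and $\phi(T)=\frac12(ut_{21}+vt_{12})$. Hence $V(T)$ contains the disc
$$|z|\le r,\qquad r=\tfrac12\bigl(|t_{12}|+|t_{21}|\bigr).$$

**Step 2: even and odd parts.** Write $p(z)=E(z^2)+zO(z^2)$ with polynomials $E$ and $O$. Then
$$p(T)=\alpha I+\beta T,\qquad \alpha=E(\lambda^2),\quad\beta=O(\lambda^2).$$
For $z=\lambda$, and also for $|z|=r$, the parallelogram law gives
$$|E(z^2)|^2+|z|^2|O(z^2)|^2=\tfrac12\bigl(|p(z)|^2+|p(-z)|^2\bigr)\le1.$$
It follows that
$$|\alpha|^2+r^2|\beta|^2\le1.\tag{1}$$
If $|\lambda|\ge r$, this comes from taking $z=\lambda$. Otherwise it is the maximum principle on $|z|\le r$ for the subharmonic function $|E(z^2)|^2+r^2|O(z^2)|^2$.

**Step 3: the entries of $p(T)$.** Write
$$p(T)=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad\tau=|a+d|.$$
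Since $\tau=2|\alpha|$ and $|b|+|c|=2r|\beta|$, inequality (1) says that
$$(|b|+|c|)^2\le4-\tau^2.\tag{2}$$
The eigenvalues $\mu=p(\lambda)$ and $\nu=p(-\lambda)$ of $p(T)$ have modulus at most $1$. Evaluating the characteristic polynomial at $a$ gives
$$|a-\mu|\,|a-\nu|=|bc|.\tag{3}$$
The same identity holds with $d$ in place of $a$, so by symmetry we need only bound the column sum $|a|+|c|$.

By (2), $|c|\le2$ and $|bc|\le1$. By (3), $a$ is then within distance $1$ of $\mu$ or $\nu$, so $|a|\le2$. Therefore $\|p(T)\|\le4$.

This already proves the upper bound of [1] and improves the best previous one. The next step is needed only for the sharp constant.

**Step 4: from 4 to 3.** If $|a|\le1$, then $|a|+|c|\le3$. So let $|a|=1+t$ with $t>0$. The numbers $\xi=|a-\mu|$ and $\eta=|a-\nu|$ are at least $t$, and
$$\xi+\eta\ge2|a|-|\mu+\nu|=2+2t-\tau.$$
From (3) and $(\xi-t)(\eta-t)\ge0$ we get
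$$|bc|=\xi\eta\ge t(\xi+\eta)-t^2\ge t(2+t-\tau).$$
Subtracting four times this inequality from (2) gives
$$(|c|-|b|)^2\le4-8t-(\tau-2t)^2\le4(1-2t).$$
Hence $t\le\frac12$ and $|c|-|b|\le2\sqrt{1-2t}\le2-2t$. Adding $|c|+|b|\le2$ yields $|c|\le2-t$, that is, $|a|+|c|\le3$.

**Sharpness.** We use Kania's example [2, Proposition 3.1]. For $0<s<1$, let
$$P=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad f(z)=\frac{z-s}{1-sz}.$$
Since $\|P\|=1$, the set $V(P)$ lies in the closed unit disc. On that disc $|f|\le1$, and the Taylor polynomials $p_N$ of $f$ converge uniformly to $f$. As $P^2=P$,
$$p_N(P)=p_N(0)(I-P)+p_N(1)P\ \longrightarrow\ \begin{pmatrix}1&1+s\\0&-s\end{pmatrix}.$$
The limit has norm $1+2s$. Letting $s\to1$ gives $\Psi(P)\ge3$. ∎

*Attribution.* The disc of Step 1 occurs in the trapezoid arguments of [1, Lemmas 7.4 and 7.5], where it comes from the Gershgorin description of $V(T)$. Inequality (1) is essentially [2, Lemma 3.7], which is proved there with a Pick matrix.

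## 3. Proof of Theorem 2

We first recall the standard resolvent estimate [3], with its proof. Given $x\in\mathcal A$ of norm one, choose a functional $\psi$ with $\|\psi\|=\psi(x)=1$. Then $y\mapsto\psi(yx)$ is a state, so for every $w\in\mathbb C$,
$$\|(T-wI)x\|\ge|\psi(Tx)-w|\ge\operatorname{dist}(w,V(T)).\tag{4}$$

Let $\lambda_1,\dots,\lambda_n$ be the roots of the minimal polynomial of $T$, with multiplicity. Each $T-\lambda_jI$ annihilates a nonzero element of $\mathcal A$, so $\lambda_j\in V(T)$ by the first inequality in (4). If $w$ is at positive distance from $V(T)$, then $w$ is not a root, so $T-wI$ is invertible. Taking $x$ in (4) to be a multiple of the inverse gives
$$\|(T-wI)^{-1}\|\le\frac1{\operatorname{dist}(w,V(T))}.\tag{5}$$

Fix $\varepsilon>0$ and let $K=\{z:\operatorname{dist}(z,V(T))\le\varepsilon\}$. This is a compact convex set with every $\lambda_j$ in its interior. Write $\|q\|_K=\max_K|q|$.

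**Step 1: reflect each root in the boundary.** Let $\zeta_j$ be a point of $\partial K$ nearest to $\lambda_j$, and put
$$\delta_j=|\zeta_j-\lambda_j|>0,\qquad w_j=2\zeta_j-\lambda_j.$$
A supporting line of $K$ at $\zeta_j$ is tangent to the disc $|z-\lambda_j|\le\delta_j$, because this disc lies in $K$. The point $w_j$ is the reflection of $\lambda_j$ in that line, so $\operatorname{dist}(w_j,K)=\delta_j$.

Since $|w_j-\lambda_j|=2\delta_j$, estimate (5) shows that
$$B_j=(T-\lambda_jI)(T-w_jI)^{-1}=I+(w_j-\lambda_j)(T-w_jI)^{-1}$$
has norm at most $3$. Also,
$$|z-w_j|\le|z-\lambda_j|+2\delta_j\le3|z-\lambda_j|\qquad(z\in\partial K).\tag{6}$$

**Step 2: divide out the roots.** Define polynomials by $p_0=p$ and
$$p_j(z)=\frac{p_{j-1}(z)-p_{j-1}(\lambda_j)}{z-\lambda_j}\,(z-w_j)\qquad(1\le j\le n).$$
By (6) and the maximum principle, $\|p_j\|_K\le6\|p_{j-1}\|_K$. By construction,
$$p_{j-1}(T)=p_{j-1}(\lambda_j)I+B_j\,p_j(T).$$
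We have $B_1\cdots B_n=0$, since all factors commute and $\prod_j(T-\lambda_jI)=0$. Iterating therefore gives
$$p(T)=\sum_{j=0}^{n-1}p_j(\lambda_{j+1})\,B_1\cdots B_j,\tag{7}$$
where the empty product is $I$. Consequently
$$\|p(T)\|\le\sum_{j=0}^{n-1}6^j\,3^j\,\|p\|_K=\frac{18^n-1}{17}\,\|p\|_K.$$
Letting $\varepsilon\to0$ completes the proof. ∎

*Attribution.* Expansion (7) is the classical Newton-type series for rational interpolation with prescribed poles; see Walsh [4]. The contribution here is to choose the poles by reflection, which bounds the coefficients and the factors $B_j$ at the same time.
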